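\documentclass[11pt,reqno,tbtags]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\tmix}{t_{{\rm mix}}}

\begin{document}
\title[A short proof of the uniform lower bound]{Mixing time for the Ising model: \\ a short proof of the uniform lower bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ding and Peres proved that Glauber dynamics for the ferromagnetic Ising model on any graph of $n$ vertices, started from all plus, needs at least $(1/4+o(1))n\log n$ steps to mix, and they later raised the constant to $1/2$. We give a one-page proof, from the definitions, of the lower bound $\frac12 n\log n-n$ for every $n$. The proof compares the chain with the Gibbs measure conditioned to be plus on the vertices that have not been updated. The distinguishing event is the same on all graphs: the plus spins are in the majority.
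\end{abstract}
\maketitle

\section{Introduction}\label{sec:1}

Glauber dynamics samples from a spin system on an $n$-vertex graph by repeatedly resampling the spin at a random vertex (see \cite{LPW} for background). For the Ising model without interactions it is the lazy random walk on the hypercube, which mixes in $\frac12 n\log n+O(n)$ steps; see \cite{Aldous} and \cite[Theorem 18.3]{LPW}. One may ask whether interactions can make it substantially faster. Hayes and Sinclair \cite{HS} gave a lower bound of order $n\log n$ for general spin systems on graphs of bounded degree, and showed that in this generality the degree bound cannot be dropped.

For the ferromagnetic Ising model, Ding and Peres \cite{DP} obtained the lower bound $(1/4+o(1))n\log n$ on all graphs, for the chain started from the all-plus configuration. Their proof rests on the GHS inequality and on the censoring inequality of Peres and Winkler \cite{PW}. An appendix added in 2013 \cite{DP2} reaches $\frac12 n\log n-3n\log\log n$ by a shorter route, with two cases. A small spectral gap forces slow mixing; for the all-plus start this uses an increasing second eigenfunction. A large gap bounds the variance of sums of spins, and Chebyshev's inequality and coupon collecting then apply.

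The shortest earlier argument that we know of is due to Nestoridi \cite[Theorem 5]{Nestoridi}, and covers all monotone systems. She bounds the separation distance from below using a lemma of \cite{PW} and a tail estimate for the coupon collector. She then applies the inequality, valid for reversible chains, that separation at time $2t$ is at most four times the total-variation distance at time $t$. This gives a bound at time $\frac12 n\log n-O(n)$. As stated, it concerns the worst initial state and a distance smaller than $1/4$. For the Ising model both restrictions can be removed, by reworking the proof of the last inequality with the help of spin-flip symmetry.

In this note we estimate directly the probability that the plus spins have lost their majority. This requires no spectral information, no variance or coupon collector tail estimate, and no passage through separation distance or time reversal.
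\bigskip

\noindent{\bf Definitions.} Let $G=(V,E)$ be a graph with $|V|=n$, and let $J=\{J_{uv}: uv\in E\}$ be nonnegative interaction strengths. The \emph{Ising model} is the probability measure on $\Omega=\{\pm1\}^V$ given by
\begin{equation}\label{gibbs}
\mu(\sigma)=\frac1{Z}\exp\Big(\sum_{uv\in E}J_{uv}\sigma(u)\sigma(v)\Big)\,.
\end{equation}
To \emph{update} a vertex $v$ is to resample its spin from $\mu$ given the other spins. Thus an update preserves $\mu$, and the new spin is $+1$ with probability
\[
p_v(\sigma)=\frac12+\frac12\tanh\Big(\sum_{u:\,uv\in E}J_{uv}\sigma(u)\Big)\,,
\]
which is increasing in $\sigma$ for the coordinatewise order. The \emph{Glauber dynamics} $(X_s)$ updates the vertex $v_s$ at step $s$, where $v_1,v_2,\ldots$ are independent and uniform in $V$. Write $\P_+$ for its law when $X_0\equiv+1$, and put
\[
d^+(s)=\max_{A\subset\Omega}\big|\P_+(X_s\in A)-\mu(A)\big|\,,\qquad
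\tmix^+(G,J)=\min\big\{s: d^+(s)\le\tfrac14\big\}\,.
\]
The function $d^+$ is non-increasing, because a Markov kernel cannot increase total-variation distance.

The following contains both bounds of Ding and Peres.

\begin{maintheorem}\label{mainthm}
For every $n\geq1$, every graph $G$ on $n$ vertices and all nonnegative interaction strengths $J$,
\[
\tmix^+(G,J)\geq\tfrac12\, n\log n-n\,.
\]
\end{maintheorem}

\noindent{\bf Remark.} The case $J\equiv0$ shows that Theorem~\ref{mainthm} is sharp up to an additive $O(n)$.
\medskip

The proof, given in the next section, combines three classical tools, and we include the few lines that each requires. The first is the monotone coupling. Using it together with the set of vertices not yet updated is an idea taken from \cite{DP,DP2}. The second is the first Griffiths inequality \cite{Griffiths,KS}. The third is Poissonization, for which see \cite[Chapter 5]{MU}; it is also used in \cite{HS}. What appears to be new is the comparison \eqref{eq-key} with a conditioned Gibbs measure, followed by averaging over the conditioned set. For the uniform measure, a similar average is used by Miller and Peres \cite{MP} to prove upper bounds on mixing.

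\section{Proof of Theorem~\ref{mainthm}}

Here is the idea. If $k$ vertices have not been updated, the chain dominates $\mu$ conditioned on these vertices being plus. This conditioning multiplies probabilities by at most $2^k$. On the other hand, in a configuration without a plus majority, $k$ random vertices are all plus with probability at most about $2^{-k}e^{-k^2/2n}$. The powers of $2$ cancel, so the majority survives while $k\gg\sqrt n$, that is, for about $\frac12 n\log n$ steps. Running the chain for a Poisson number of steps reduces this computation to a product over the vertices.

Define
\[
B=\Big\{\sigma:\sum_{v\in V}\sigma(v)\le0\Big\}\,,\qquad
A_U=\{\sigma:\sigma\equiv+1\text{ on }U\}\quad\text{for }U\subset V\,.
\]
Note that $\prod_{v\in U}(1+\sigma(v))$ equals $2^{|U|}$ on $A_U$ and vanishes elsewhere. We begin with the form of the Griffiths inequality that we need.

\begin{claim}\label{claim-griffiths}
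For every $U\subset V$ we have $\mu(A_U)\geq2^{-|U|}$.
\end{claim}
\begin{proof}
We have
\[
2^{|U|}\mu(A_U)-1=\sum_{\sigma\in\Omega}\mu(\sigma)\Big[\prod_{v\in U}(1+\sigma(v))-1\Big]\,.
\]
Since $e^{J_{uv}\sigma(u)\sigma(v)}=\cosh J_{uv}+\sigma(u)\sigma(v)\sinh J_{uv}$, the summand is a polynomial in the spins with nonnegative coefficients. Every monomial sums over $\Omega$ to either $0$ or $2^n$.
\end{proof}

\begin{lemma}\label{lem-majority}
Let $N$ be a Poisson variable with mean $t>0$, independent of the dynamics. Then
\[
\P_+(X_N\in B)\le\exp\big(-\tfrac n2\,e^{-2t/n}\big)\,.
\]
\end{lemma}
\begin{proof}
Condition on $N$ and $v_1,\ldots,v_N$, and let $U=V\setminus\{v_1,\ldots,v_N\}$. Start a second chain $(Y_s)$ from $\mu(\cdot\mid A_U)$ and update it at the same vertices. An update outside $U$ preserves $\mu$ and can neither enter nor leave $A_U$, so $Y_N$ also has law $\mu(\cdot\mid A_U)$.

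Couple the chains by drawing, at step $s$, a fresh uniform variable in $[0,1]$, and setting the new spin of each chain to $+1$ if this variable is below its current value of $p_{v_s}$. As $Y_0\le X_0$ and $p_v$ is increasing, $Y_N\le X_N$. Hence $X_N\in B$ implies $Y_N\in B$, and Claim~\ref{claim-griffiths} gives
\begin{equation}\label{eq-key}
\P_+(X_N\in B\mid N,v_1,\ldots,v_N)\le\mu(B\mid A_U)\le\sum_{\sigma\in B}\mu(\sigma)\prod_{v\in U}(1+\sigma(v))\,.
\end{equation}

We now average over $U$. The numbers of updates at the different vertices are independent Poisson variables with mean $t/n$, so each vertex lies in $U$ independently with probability $q=e^{-t/n}$. At most half of the spins of any $\sigma\in B$ are plus, and therefore
\[
\E\prod_{v\in U}(1+\sigma(v))=\prod_{v\in V}(1+q\,\sigma(v))\le(1+q)^{n/2}(1-q)^{n/2}\le e^{-nq^2/2}\,.
\]
Taking expectations in \eqref{eq-key} proves the lemma.
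\end{proof}

To deduce Theorem~\ref{mainthm}, take $t=\tmix^+(G,J)$. The symmetry $\sigma\mapsto-\sigma$ shows that $d^+(0)\geq\frac12$, so $t$ is a positive integer. It also shows that $\mu(B)\geq\frac12$, whence $\P_+(X_s\in B)\geq\frac14$ for all $s\geq t$. Moreover, we have the standard bound $\P(N\geq t)\geq\frac12$, since
\[
\frac{\P(N=t+j)}{\P(N=t-1-j)}=\prod_{i=1}^{j}\frac{t^2}{t^2-i^2}\geq1\qquad\text{for }0\le j<t\,.
\]
By Lemma~\ref{lem-majority},
\begin{equation}\label{eq-final}
\tfrac18\le\P_+(X_N\in B)\le\exp\big(-\tfrac n2\,e^{-2t/n}\big)\,.
\end{equation}
Thus $ne^{-2t/n}\le2\log8<e^2$, which gives $t\geq\frac12 n\log n-n$. \qed

\begin{remark*}
If the threshold $1/4$ in the definition of $\tmix^+$ is replaced by any $\epsilon\in(0,1/2)$, the left side of \eqref{eq-final} becomes $(1-2\epsilon)/4$. The lower bound is then $\frac12 n\log n-C_\epsilon n$, where $C_\epsilon=\frac12\log\big(2\log\frac{4}{1-2\epsilon}\big)$.
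\end{remark*}

\begin{remark*}
In continuous time, with each vertex updated at rate one, the state at time $r$ is $X_N$ for a Poisson variable $N$ of mean $nr$. Lemma~\ref{lem-majority} then shows at once that the distance from equilibrium at time $r$ is at least $\frac12-\exp(-\frac n2e^{-2r})$. Hence the mixing time from all plus is at least $\frac12\log n-1$.
\end{remark*}

\end{document}
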